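\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem*{nthm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{nprop}{Proposition}
\newtheorem*{nlem}{Lemma}
\newtheorem*{nclaim}{Claim}
\theoremstyle{definition}
\newtheorem*{de}{Definition}
\newtheorem*{nrem}{Remark}

\newcommand{\tpoint}[1]{\subsubsection{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\fS}{\mf{S}}
\newcommand{\fN}{\mf{N}}
\newcommand{\fR}{\mf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lv}{\lambda^{\vee}}
\newcommand{\DB}{\underline{\Omega}}
\DeclareMathOperator{\ad}{ad}
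\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\mult}{mult}

\title[The Kac-Moody correction factor]{The Correction Factor in the Casselman-Shalika Formula for Kac-Moody Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Casselman-Shalika formula of Patnaik and Pusk\'as for metaplectic Kac-Moody groups contains an implicitly defined correction factor. In every symmetrizable type, we express this factor through the root spaces of a Lie superalgebra built from differential forms on a unipotent ind-group. If the Cartan matrix has no entry $-1$, we prove a vanishing theorem which identifies the superalgebra with one given by finitely many Serre-type relations. This settles the sign conjecture of Muthiah, Pusk\'as and Whitehead. The predicted signs hold in every rank when no entry is $-1$, and they fail for all the remaining hyperbolic matrices of rank two.
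\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a simply connected, symmetrizable Kac-Moody group over a non-archimedean local field with uniformizer $\pi$ and residue field of size $q\equiv 1 \bmod 2n$. Patnaik and Pusk\'as \cite{PP} constructed its $n$-fold metaplectic covers and proved that, for dominant $\lv$, the unramified Whittaker function satisfies
\begin{equation}\label{eq:CS}
\mc{W}(\pi^{\lv})= v^{\langle \lv,\rho\rangle}\,\mf{m}\,\Delta \sum_{w\in W}(-1)^{\ell(w)}\Big(\prod_{a\in R(w)}e^{-\widetilde a^{\vee}}\Big)\, w\star e^{\lv}
\qquad\text{at } v=q^{-1}.
\end{equation}
Here $\star$ is the Chinta-Gunnells action, $R(w)$ is an inversion set, and $\Delta$ is a product over the metaplectic coroots $\widetilde a^\vee$. The \emph{correction factor} $\mf m$ is $1$ in finite type. In affine type it is given by the constant term identity of Macdonald and Cherednik \cite{Mac,Cher}. In indefinite type it is left undetermined in \cite{PP}. This paper has two aims.

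\begin{enumerate}[(i)]
\item We identify $\mf m\Delta$, in all types, with the supercharacter of the enveloping algebra of a Lie superalgebra. When the Cartan matrix has no entry $-1$, we give this superalgebra by generators and relations.
\item We use this to decide the conjecture of Muthiah, Pusk\'as and Whitehead \cite{MPW} on the signs of the exponents in $\mf m$, and to extend it to higher rank.
\end{enumerate}

\subsection{Summary of results}

\tpoint{The correction factor}\label{s:m}
Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with simple roots $\alpha_i$, Weyl group $W$, and $Q_+=\sum\Z_{\ge0}\alpha_i$. In \eqref{eq:CS} the $\alpha_i$ are the simple metaplectic coroots. The series $\Delta$ and $\mf m$ are defined by
\[
\Delta=\prod_{\alpha>0}\Big(\frac{1-ve^{-\alpha}}{1-e^{-\alpha}}\Big)^{\mult\alpha},\qquad \mf m\sum_{w\in W}\Delta^w=\sum_{w\in W}v^{\ell(w)},
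\]
with all expansions taken in $\Z[[v]][[e^{-\alpha_i}:i\in I]]$. The product $\mf m\Delta$ does not change if the factors of $\Delta$ at the imaginary roots are omitted. It can be written uniquely as
\begin{equation}\label{eq:prod}
\mf m\Delta=\prod_{0\ne\beta\in Q_+}\ \prod_{p\ge0}(1-v^pe^{-\beta})^{-m(\beta,p)},\qquad m(\beta,p)\in\Z .
\end{equation}
By \cite{MPW}, each $m_\beta(v)=\sum_p m(\beta,p)v^p$ is a polynomial. It is $0$ if $\beta$ is not a root, it is $1-v$ if $\beta$ is a real root, and it is $(1-v)^2\chi_\beta(v)$ with $\chi_\beta\in\Z[v]$ if $\beta$ is an imaginary root. The introduction of \cite{MPW} asks for an interpretation of the coefficients of $\chi_\beta$, and conjectures that they alternate in sign in rank two hyperbolic type. We call a polynomial $\sum c_pv^p$ \emph{alternating} if $(-1)^pc_p\ge0$ for all $p$.

\tpoint{Two Lie superalgebras}\label{s:S}
Let $\fS$ be the complex Lie superalgebra with even generators $f_i$ and odd generators $\phi_i$ $(i\in I)$, subject to the following relations, in which $i\ne j$ and $a=-a_{ij}$.
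\begin{enumerate}
\item[\textbf{S1.}] $[f_i,\phi_i]=[\phi_i,\phi_i]=0$.
\item[\textbf{S2.}] $(\ad f_i)^{a+1}f_j=(\ad f_i)^{a+1}\phi_j=0$.
\item[\textbf{S3.}] If $a=0$, then $[\phi_i,\phi_j]=0$. If $a>0$, then
\[
[\phi_i,(\ad f_i)^{a-1}f_j]=(\ad f_i)^a\phi_j\qquad\text{and}\qquad[\phi_i,(\ad f_i)^{a-1}\phi_j]=0 .
\]
\end{enumerate}
Giving $f_i$ degree $(\alpha_i,0)$ and $\phi_i$ degree $(\alpha_i,1)$, we obtain a grading $\fS=\bigoplus\fS^p_\beta$.

The second superalgebra is geometric. Let $U^-$ be the negative unipotent ind-group of the complex Kac-Moody group attached to $A$. The cohomology $\bigoplus H^r(U^-,\DB^p)$ of its Du Bois complexes is a Hopf superalgebra. Its dual is the enveloping algebra of a Lie superalgebra $\fN=\bigoplus\fN^{p,r}_\beta$, in which $\fN^{p,r}_\beta$ has parity $p+r$ (see \S\ref{s:N}).

\begin{thmA}
Let $A$ be symmetrizable. Then $\bigoplus_r\fN^{p,r}_\beta$ is finite dimensional for all $\beta$ and $p$, and
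\[
m(\beta,p)=\sum_{r\ge0}(-1)^{p+r}\dim\fN^{p,r}_\beta .
\]
The subalgebra $\fN^{\bullet,0}$ is isomorphic to $\fS$.
\end{thmA}

\begin{thmB}
If no entry of $A$ equals $-1$, then $\fN=\fS$. Consequently
\[
\mf m\Delta=\prod_{\beta}\ \frac{\prod_{p\ \mathrm{odd}}(1-v^pe^{-\beta})^{\dim\fS_\beta^p}}{\prod_{p\ \mathrm{even}}(1-v^pe^{-\beta})^{\dim\fS^p_\beta}} .
\]
\end{thmB}

At $v=0$ this is the inverse of the Weyl-Kac denominator. Thus all the exponents in $\mf m\Delta$ are described in the same way as ordinary root multiplicities, by a Serre presentation. The resulting Casselman-Shalika formula is Theorem \ref{s:CS}.

\tpoint{The sign conjecture}
In \S\ref{s:signs} we also realize the coefficients of $\chi_\beta(-v)$ as dimensions, under the hypothesis of Theorem B. Together with a short computation, this gives the following.

\begin{thmC}
If no entry of $A$ equals $-1$, then $\chi_\beta$ is alternating for every positive imaginary root $\beta$. For $A=\left(\begin{smallmatrix}2&-a\\-b&2\end{smallmatrix}\right)$ with $ab\ge4$, all the $\chi_\beta$ are alternating if and only if $a,b\ge2$.
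\end{thmC}

The hypothesis of Theorem B therefore cannot be dropped. When some entry is $-1$ we do not obtain a presentation of the part of $\fN$ with $r>0$, and in rank at least three we do not classify the matrices for which that part vanishes.

The proofs run as follows. By \cite{PP}, the series $\mf m\Delta$ is a sum over $W$ of coefficients of Demazure-Lusztig operators. Each summand is the Euler characteristic of logarithmic forms on an open subset of a Bott-Samelson variety (\S\ref{sec:BS}). These pieces assemble into the cohomology of $U^-$, and the group law turns the sum into a product (\S\ref{sec:Lie}). The main work is to show that, without entries $-1$, the logarithmic forms have no higher cohomology (\S\ref{sec:van}).

\tpoint{Relation to existing literature}
We take \eqref{eq:CS} from \cite{PP}, and we keep the hypotheses made there on the group and on the field. Polynomiality of $\mf m$ in $v$ is due to Viswanath \cite{Vis}. The closest earlier work is \cite{MPW}, which introduces the $m_\beta$ and computes them by a recursion and by a signed sum of Berman-Moody type. Character expansions of the correction factor are studied in \cite{LLO} and its convergence in \cite{Chen}. The same factor occurs in Macdonald's formula for Kac-Moody groups \cite{BGR}.

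The link between $\mf m$ and the singularities of the flag variety comes from Fishel, Grojnowski and Teleman \cite{FGT}, who treat affine type; its extension to other types is proposed in \cite{MPW}. In finite type, Demazure-Lusztig operators are known to compute motivic Chern classes of Schubert cells \cite{AMSS,MS}, and Proposition \ref{s:char}(2) is a local form of that fact. Lemma \ref{s:nef} is standard (cf.\ \cite{Kum,LT}). The use of integrable modules in \S\ref{ss:pres} is modelled on the work of Kumar and Mathieu on Schubert varieties (see \cite[Ch.~VIII]{Kum}). The idea of removing degrees $-1$ one at a time in \S\ref{ss:line} goes back to Broer \cite{Br}. Lemma \ref{s:clean} is a coherent analogue of the cleanness of Iwahori-Whittaker sheaves \cite{BGMRR}.

\subsection{Basic notation}

\tpoint{Groups and flag varieties}
Varieties are reduced, separated and of finite type over $\C$. Let $\mf g\supset\mf b\supset\mf h$ be the Kac-Moody algebra of $A$ with its Borel and Cartan subalgebras. Its Chevalley generators are $e_i,f_i,h_i$, with $\alpha_j(h_i)=a_{ij}$. Let $\omega_i$ be fundamental weights and put $\varrho=\sum\omega_i$. We write $\hgt$ for the height on $Q_+$.

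We follow \cite[Ch.~VI--VII]{Kum} for the complex Kac-Moody group $G$, its subgroups $T\subset B\subset P_i$ (with $P_i$ minimal parabolic, of Lie algebra $\mf p_i$), and the ind-variety $X=G/B$ with base point $o$. The line bundles $L(\mu)$ on $X$ are normalized to be globally generated for dominant $\mu$. The subgroup $U^-$ generated by the negative real root groups is an affine ind-group, and $u\mapsto uo$ identifies it with the open subset of $X$ where the highest weight coordinate, a section of $L(\varrho)$, does not vanish \cite[\S7.3]{Kum}. Put
\[
Y_N=U^-\cap\bigcup_{\ell(w)\le N}Bwo .
\]
These are $T$-stable affine varieties, and multiplication gives morphisms $Y_N\times Y_N\to Y_{2N}$.

\tpoint{Characters}
For a $T$-module $V$ with weight spaces $V_\beta$, we put $\ch V=\sum\dim V_\beta\,e^{-\beta}$. Functions on $U^-$ have weights in $Q_+$, so their characters are series in the $e^{-\alpha_i}$.

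\section{Bott-Samelson varieties and the correction factor}\label{sec:BS}

\subsection{Line bundles and logarithmic forms}

\tpoint{The varieties}
To a word $(i_1,\dots,i_\ell)$ in $I$ one attaches the smooth projective variety $Z=P_{i_1}\times^B\cdots\times^BP_{i_\ell}/B$. Its points are the sequences $o=F_0,F_1,\dots,F_\ell$ in $X$ such that $F_{k-1}$ and $F_k$ have the same image in $G/P_{i_k}$. It is a tower of $\PP^1$-bundles $Z_k\to Z_{k-1}$. The divisors $D_k=\{F_{k-1}=F_k\}$ have simple normal crossings. Put
\[
D=\sum D_k,\qquad \tau=F_\ell:Z\to X,\qquad Z^\circ=\tau^{-1}(U^-).
\]
The formulas $F_k=\exp(t_1f_{i_1})\cdots\exp(t_kf_{i_k})o$ define a dense open chart $\Af^\ell\subset Z^\circ$. We call a sheaf on $Z$ \emph{acyclic} if it has no higher cohomology \emph{on $Z^\circ$}.

For each $w\in W$ fix a reduced word, and let $Z_w$ be its variety. Then $\tau$ maps $Z_w\setminus D$ isomorphically onto $Bwo$, and maps $D$ onto the boundary of this cell. We set
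\[
\mc F^p_w=\Omega^p_{Z_w}(\log D)(-D).
\]

\tpoint{The Picard group}\label{s:pic}
We write line bundles additively. Let $k^-$ and $k^+$ be the previous and the next position with the same letter as $k$, when these exist. Put $H_k=F_k^*L(\omega_{i_k})$, and read $H_{k^-}$ as $0$ if $k^-$ does not exist. The bundle $F_k^*L(\omega_i)$ equals $H_{k'}$, where $k'\le k$ is the last position with letter $i$; it is trivial if there is no such position.

With $\omega=\omega_{i_k}$ and $\alpha=\alpha_{i_k}$, the direct image of $H_k$ on $Z_{k-1}$ is an extension of $F_{k-1}^*L(\omega)$ by $F_{k-1}^*L(\omega-\alpha)$, and $D_k$ is the section defined by the quotient. Hence
\begin{equation}\label{eq:pic}
D_k=H_k+H_{k^-}+\sum_{i\ne i_k}a_{i\,i_k}F_k^*L(\omega_i),\qquad
M_k:=\Omega^1_{Z_k/Z_{k-1}}(D_k)=H_{k^-}-H_k .
\end{equation}
For an interval $K=\{s,\dots,t\}$ of positions, put $D_K=\sum_{k\in K}D_k$ and let $\mc E_K$ be the pull-back of $\Omega^1_{Z_t/Z_{s-1}}(\log D_K)$ to $Z$. Cutting $K$ into consecutive intervals $K',K''$ gives an exact sequence
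\begin{equation}\label{eq:cut}
0\to\mc E_{K'}\to\mc E_K\to\mc E_{K''}\to0 .
\end{equation}
In particular $\Omega_Z^1(\log D)$ is filtered by the $M_k$.

We say that letters $i,j$ \emph{commute} if $a_{ij}=0$. Interchanging adjacent commuting letters gives an isomorphic variety over $X$, and the isomorphism respects the $D_k$ and the $H_k$. Moving a letter across an interval $K$ whose letters all commute with it also respects $\mc E_K$, by base change.

\tpoint{Nef line bundles}\label{s:nef}

\begin{nlem}
If $d_k\ge0$ whenever $k^+$ exists, then $\mc L=\sum d_kH_k$ is acyclic.
\end{nlem}

\begin{proof}
The sum of the $H_k$ for which $k^+$ does not exist is $L=\tau^*L(\varrho)$. So $\mc L+NL$ is nef for large $N$, and $K_Z+D=\sum M_k=-L$. There is an ample $\Q$-divisor $D'=\sum\gamma_kD_k$ with $1>\gamma_1\gg\gamma_2\gg\cdots>0$. Thus $\mc L+NL$ is the sum of $K_Z+(D-D')$ and an ample class, and it has no higher cohomology on $Z$ by Kawamata-Viehweg vanishing. Finally $H^r(Z^\circ,\mc L)=\varinjlim_NH^r(Z,\mc L+NL)$.
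\end{proof}

\subsection{Characters}

\tpoint{The Hecke symmetrizer}\label{s:hecke}
Put $\mathbf b(\alpha)=\frac{v-1}{1-e^\alpha}$ and $\mathbf c(\alpha)=\frac{1-ve^\alpha}{1-e^\alpha}$. Given a subset $E$ of the positions in the reduced word of $w$, let $w_k$ be the ordered product of the $s_{i_j}$ with $j\in E$ and $j\le k$, and let $\beta_k=w_{k-1}\alpha_{i_k}$. The coefficient of the identity in the Demazure-Lusztig operator of $w$ is
\begin{equation}\label{eq:Cw}
C_w=\sum_{E:\ w_\ell=1}\ \prod_{k\notin E}\mathbf b(\beta_k)\prod_{k\in E}\mathbf c(\beta_k).
\end{equation}
By \cite[Theorem 3.1.8]{PP}, the sum of these operators over $W$ is $\mf m\sum_w\Delta^w[w]$. Taking the coefficient of the identity gives
\begin{equation}\label{eq:sum}
\mf m\Delta=\sum_{w\in W}C_w .
\end{equation}

\tpoint{A geometric description of $C_w$}\label{s:char}

\begin{nprop}
\begin{enumerate}[(1)]
\item The space $\bigoplus_rH^r(Z_w^\circ,\mc F^p_w)_\beta$ is finite dimensional. It vanishes if $\beta\notin Q_+$, and also if $\beta=0$ and $w\ne1$. For fixed $\beta$ and $p$, it vanishes for all but finitely many $w$.
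\item We have $C_w=\sum_{p,r}(-1)^{p+r}v^p\ch H^r(Z^\circ_w,\mc F_w^p)$.
\end{enumerate}
\end{nprop}

\begin{proof}
Choose a regular cocharacter of $T$ for which $U^-$ is the attracting set of $o$. Its fixed points in $Z_w$ are given by $F_k=w_ko$, one for each subset $E$. The open set $Z_w^\circ$ is the union of the Bia\l ynicki-Birula cells of the points with $w_\ell=1$.

Let $C$ be such a cell, $z$ its fixed point, and $\mc N$ its normal space at $z$. The local cohomology of a vector bundle $\mc F$ along $C$ is concentrated in degree $\dim\mc N$, and as a $T$-module it is
\begin{equation}\label{eq:loc}
\mc F_z\otimes\operatorname{Sym}(T_z^*C)\otimes\operatorname{Sym}(\mc N)\otimes\det\mc N ;
\end{equation}
see \cite{Kem}. By the long exact sequences of local cohomology, these modules bound the cohomology of $Z_w^\circ$ and have the same Euler characteristic.

The point $z$ lies on $D_k$ exactly when $k\notin E$. The $k$-th cotangent weight at $z$ is $\beta_k$ if $k\notin E$, and is $-\beta_k$ if $k\in E$. So, for $\mc F=\bigoplus\mc F_w^p$ weighted by $(-v)^p$, the signed character of \eqref{eq:loc} is a product over the positions. The factor is $(1-v)e^{-\beta_k}/(1-e^{-\beta_k})=\mathbf b(\beta_k)$ for $k\notin E$, and is $\mathbf c(\beta_k)$ for $k\in E$. Each factor is expanded in the $e^{-\alpha_i}$, and no cancellation occurs in this product. This proves (2), finite dimensionality, and vanishing outside $Q_+$.

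Call $k$ an ascent if $\beta_k>0$. For an ascent, every term of $\mathbf b(\beta_k)$ is divisible by $e^{-\beta_k}$, and every term of $\mathbf c(\beta_k)$ is divisible by $v$ or by $e^{-\beta_k}$. If $w\ne1$, some position is not in $E$, and the first such position is an ascent because the word is reduced. So $\beta=0$ does not occur.

Finally, suppose that $E$ contributes in degree $(\beta,p)$. Then there are at most $c=p+\hgt\beta$ ascents. Since $w_\ell=1$, exactly half the elements of $E$ are ascents. Hence at most $2c$ positions are ascents or lie in $E$. The remaining positions form at most $2c+1$ intervals, and each interval is a reduced word in the right descents of a single element of $W$. These descents generate a finite standard parabolic subgroup, so the intervals have length bounded in terms of $A$ (as in \cite[\S3.2.2]{PP}). Thus $\ell(w)$ is bounded.
\end{proof}

\section{The Lie superalgebra of the unipotent group}\label{sec:Lie}

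In this section $A$ is any symmetrizable generalized Cartan matrix.

\subsection{Hodge cohomology}

\tpoint{Du Bois complexes}\label{s:DB}
For a variety $Y$ put $H^{p,r}(Y)=\mathbb H^r(Y,\DB^p_Y)$. Equivalently, this is the cohomology of the sheaf of $p$-forms in the h-topology. We use the following facts from \cite{HJ} and \cite[\S7.3]{PS}.
\begin{enumerate}
\item[\textbf{H1.}] $H^{\bullet,\bullet}$ is a contravariant functor to supercommutative algebras. For smooth $Y$ we have $H^{p,r}(Y)=H^r(Y,\Omega^p_Y)$.
\item[\textbf{H2.}] Let $Y'\to Y$ be proper and surjective, with $Y'$ smooth. Then $H^{p,0}(Y)$ is the space of $p$-forms on $Y'$ whose two pull-backs to a resolution of $Y'\times_YY'$ agree.
\item[\textbf{H3.}] Let $Z\to Y$ be proper and an isomorphism outside a closed subset $Y''\subset Y$, with reduced preimage $D$. Then there is a natural Mayer-Vietoris sequence relating $Y$, $Z\sqcup Y''$ and $D$. If $Z$ is smooth and $D$ is a simple normal crossing divisor, one obtains an exact sequence
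\[
\cdots\to H^r(Z,\Omega^p_Z(\log D)(-D))\to H^{p,r}(Y)\to H^{p,r}(Y'')\to\cdots .
\]
\end{enumerate}
The K\"unneth formula holds for $H^{\bullet,\bullet}$: it holds for smooth varieties, and it follows in general from \textbf{H3} by induction on dimension. Applied to an action map, it shows that an algebraic group acting on $Y$ acts algebraically on $H^{p,r}(Y)$.

\tpoint{Construction of $\fN$}\label{s:N}
We apply \textbf{H3} to the map $\bigsqcup_{\ell(w)=N}Z_w^\circ\to Y_N$ and obtain
\begin{equation}\label{eq:les}
\cdots\to\bigoplus_{\ell(w)=N}H^r(Z_w^\circ,\mc F^p_w)\to H^{p,r}(Y_N)\to H^{p,r}(Y_{N-1})\to\cdots .
\end{equation}
By Proposition \ref{s:char}(1), the space $\bigoplus_rH^{p,r}(Y_N)_\beta$ is finite dimensional and is independent of $N$ for large $N$. Denote the stable spaces by $\mc H^{p,r}_\beta$ and their direct sum by $\mc H$. Then $\mc H$ is graded by $Q_+$, and $\mc H_0=\C$.

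The group law of $U^-$ and the K\"unneth formula make $\mc H$ a connected, supercommutative Hopf superalgebra.

\begin{de}
Let $\fN=\bigoplus\fN^{p,r}_\beta$ be the Lie superalgebra of primitive elements in the graded dual of $\mc H$.
\end{de}

By the Milnor-Moore theorem \cite{MM}, this dual is $U(\fN)$. Using \eqref{eq:sum}, Proposition \ref{s:char}(2), the sequence \eqref{eq:les} and the Poincar\'e-Birkhoff-Witt theorem, we find
\[
\mf m\Delta=\sum_{p,r}(-1)^{p+r}v^p\ch\mc H^{p,r}=\prod_{\beta,p,r}(1-v^pe^{-\beta})^{-(-1)^{p+r}\dim\fN^{p,r}_\beta}.
\]
This proves Theorem A except for its last assertion.

\subsection{Generators and relations}\label{ss:pres}

We now prove that $\fN^{\bullet,0}\cong\fS$. Note that $U(\fN^{\bullet,0})$ is the graded dual of $\mc H^{\bullet,0}$.

\tpoint{Step 1: a surjection $\fS\to\fN^{\bullet,0}$}
The Hopf superalgebra dual to $H^{\bullet,\bullet}(\mathbb G_a)=\C[t,dt]$ is $\C[f]\otimes\Lambda[\phi]$, with canonical element $\exp(tf+dt\,\phi)$. The root homomorphisms $\mathbb G_a\to U^-$ therefore give elements $f_i,\phi_i\in\fN^{\bullet,0}$ which satisfy \textbf{S1}. For any word, the pull-back of $\eta\in\mc H^{\bullet,0}$ to the chart $\Af^\ell$ is
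\begin{equation}\label{eq:chart}
\Big\langle\eta,\ \prod_{k=1}^\ell\exp(t_kf_{i_k}+dt_k\,\phi_{i_k})\Big\rangle .
\end{equation}
These pull-backs determine $\eta$, by \textbf{H2}. Hence the $f_i$ and $\phi_i$ generate $\fN^{\bullet,0}$.

Let $i\ne j$ and $a=-a_{ij}$. Let $G_i\cong SL_2$ be the subgroup attached to $\alpha_i$, and put $B_i=G_i\cap B$. The root group $U_{-\alpha_j}$ is normalized by $B_i$, and its $G_i$-conjugates lie in $U^-$. Conjugation thus gives a morphism $G_i\times^{B_i}U_{-\alpha_j}\to U^-$, whose source is the total space of $\mc O_{\PP^1}(-a)$. In one chart the morphism is
\[
(t,u)\mapsto\exp(tf_i)\exp(uf_j)\exp(-tf_i),
\]
and the other chart has coordinates $t'=1/t$ and $u'=t^au$. If $\eta$ has weight $\alpha_j+k\alpha_i$ with $k\ge1$, its pull-back is
\[
\Big\langle\eta,\ \Big(\frac{t^k}{k!}(\ad f_i)^k+\frac{t^{k-1}dt}{(k-1)!}\ad\phi_i\,(\ad f_i)^{k-1}\Big)(uf_j+du\,\phi_j)\Big\rangle .
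\]
This form is regular in the second chart. So it is a combination of those among
\[
t'^{\,a-k}u',\qquad t'^{\,a-k}du',\qquad t'^{\,a-k-1}u'\,dt',\qquad t'^{\,a-k-1}dt'\,du'
\]
in which the exponent of $t'$ is non-negative. For $k=a+1$ it vanishes, which gives \textbf{S2} and the case $a=0$ of \textbf{S3}. For $k=a>0$ it is a combination of $t^au$ and $d(t^au)$, which gives the rest of \textbf{S3}.

\tpoint{Step 2: a triangular decomposition}\label{s:ideal}
Let $\epsilon$ be an odd variable, so that $\mf g[\epsilon]=\mf g\oplus\epsilon\mf g$ is a Lie superalgebra, graded by height. Let $\widetilde{\mf G}=\mf F^-\oplus\mf h[\epsilon]\oplus\mf F^+$ be the maximal graded Lie superalgebra which agrees with $\mf g[\epsilon]$ in degrees $-1,0,1$ \cite[\S1.2]{Kac}. Here $\mf F^-$ is free on the $f_i$ and $\phi_i=\epsilon f_i$. The kernel of $\widetilde{\mf G}\to\mf g[\epsilon]$ is $\fR^-\oplus\fR^+$, with summands in degrees $\le-2$ and $\ge2$. Each summand is therefore an ideal. Write $\fR(\gamma)$ for the part of $\fR^-$ of weight $-\gamma$, and write $\fS=\mf F^-/\mf J$.

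\begin{nlem}
The ideal $\mf J$ of $\mf F^-$ is generated by the spaces
\[
\fR(2\alpha_i),\qquad\fR(\alpha_j+a\alpha_i),\qquad\fR(\alpha_j+(a+1)\alpha_i)\qquad(i\ne j,\ a=-a_{ij}),
\]
and it is an ideal of $\widetilde{\mf G}$.
\end{nlem}

\begin{proof}
The relations \textbf{S1} span the spaces $\fR(2\alpha_i)$. Modulo them, the part of $\mf F^-$ of weight $-\alpha_j-k\alpha_i$ is spanned by $f_i^kz$ and $\phi_if_i^{k-1}z$ with $z\in\{f_j,\phi_j\}$, where we omit $\ad$ from the notation. The first assertion follows, because $f_i^af_j\ne0$ in $\mf g$.

The listed spaces are stable under $\mf h[\epsilon]$. Since $\mf h[\epsilon]$ and the $e_l$ generate $\mf h[\epsilon]\oplus\mf F^+$, it is enough to show that each $e_l$ maps them into $\mf J$. This is clear from the weights, except for $e_i$ acting on $\fR(\alpha_j+a\alpha_i)$ with $a>0$. We may compute modulo \textbf{S1}. Put $\theta=\epsilon h_i$, so that $[e_i,\phi_i]=\theta$ and $[\theta,f_i]=-2\phi_i$. For any vector $z$ with $e_iz=0$ and $h_iz=az$, we get
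\begin{equation}\label{eq:sl2}
e_if_i^az=af_i^{a-1}z,\qquad e_i\phi_if_i^{a-1}z=\theta f_i^{a-1}z+2(a-1)\phi_if_i^{a-2}z=f_i^{a-1}\theta z .
\end{equation}
As $\theta f_j=a\phi_j$ and $\theta\phi_j=0$, both relations \textbf{S3} are killed by $e_i$.
\end{proof}

\tpoint{Step 3: an integrable module}
By the lemma, $\widetilde{\mf G}/(\mf J+\fR^+)=\fS\oplus\mf b[\epsilon]$ is a Lie superalgebra, and it contains each $\mf p_i[\epsilon]$. Fix $\beta\in Q_+$ and an integer $N>\hgt\beta$. Consider the Verma module $U(\fS)\one$ of highest weight $N\varrho$, in which $\epsilon\mf h$ kills $\one$.

Let $V_i$ be the span of the vectors $f_i^k\one$ with $k\ge N+1$ and $\phi_if_i^k\one$ with $k\ge N-1$. It is stable under $\mf b[\epsilon]$, by \eqref{eq:sl2}. Hence
\[
V=U(\fS)\one\Big/\sum_iU(\fS)V_i
\]
is a module, and $V_{N\varrho-\beta}=U(\fS)_\beta$. By \textbf{S1} and \textbf{S2}, each $f_i$ is locally nilpotent on $V$. So each $\mf p_i[\epsilon]$ acts locally finitely and the action of $\mf p_i$ integrates to $P_i$. In particular the weight multiplicities of $V$ are $W$-invariant.

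For a linear algebraic group $P$ with Lie algebra $\mf p$, the Hopf superalgebra $\Omega^\bullet(P)$ is the algebra of functions on the supergroup with Harish-Chandra pair $(P,\mf p[\epsilon])$. Modules for this pair are therefore $\Omega^\bullet(P)$-comodules \cite{Mas}. We apply this to the finite dimensional quotients of $P_i$. A morphism $g:O\to P_i$ from a smooth affine variety then gives an automorphism $\hat g$ of the $\Omega^\bullet(O)$-module $\Omega^\bullet(O)\otimes V$. The assignment $g\mapsto\hat g$ is multiplicative and commutes with pull-back, and its restriction to $B$ does not depend on $i$. It sends $\exp(tf_i)$ to $\exp(tf_i+dt\,\phi_i)$. The same applies to points over a function field $\Bbbk$.

\begin{nclaim}
For $g_k\in P_{i_k}(\Bbbk)$, the line $\Bbbk\,\hat g_1\cdots\hat g_\ell\one$ depends only on the point $g_1\cdots g_\ell\,o\in X(\Bbbk)$.
\end{nclaim}

\begin{proof}
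The stabilizer $B_w$ of $wo$ in $B$ is connected, and its roots are the $\alpha>0$ with $w^{-1}\alpha>0$. For such $\alpha$, the vector $Nw\varrho+\alpha$ is not a weight of $V$. The weight space $V_{Nw\varrho}$ is a line, so it is also killed by the odd elements $\epsilon\mf h$. Hence the rule
\[
\Lambda(bwo)=\hat b\,(\Bbbk\otimes V_{Nw\varrho}),\qquad b\in B(\Bbbk),
\]
attaches a well defined line to each point of $X(\Bbbk)$.

Each $P_i(\Bbbk)$-orbit contains a point $wo$ with $s_iw>w$, and the stabilizer of this point in $P_i$ is again $B_w$. Every $g\in P_i(\Bbbk)$ has the form $bb'$ or $b\dot s_ib'$ with $b\in B(\Bbbk)$ and $b'\in B_w(\Bbbk)$. Thus $\Lambda(gwo)=\hat g\Lambda(wo)$. So $\Lambda$ is equivariant for each $P_i(\Bbbk)$, and the line in the claim is $\Lambda(g_1\cdots g_\ell\,o)$.
\end{proof}

\tpoint{Step 4: injectivity}
Locally on a Bott-Samelson variety $Z$, choose a lift $(g_1,\dots,g_\ell)$ to $\prod P_{i_k}$. In the $V$-valued form $\hat g_1\cdots\hat g_\ell\one$, the part of form degree $p$ has degree $p$ in the $\phi_i$. So the coefficient of $\one$ is the ordinary highest weight coordinate, which is invertible on $Z^\circ$. Divide by it.

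By the claim, the resulting forms glue on $Z^\circ$, and they satisfy the condition in \textbf{H2} for the covering of $Y_M$ by the varieties $Z^\circ$ of all words of length at most $M$. Let $\psi$ be a linear functional on $U(\fS)_\beta=V_{N\varrho-\beta}$. Applying $\psi$, we obtain an element $\eta\in\mc H^{\bullet,0}_\beta$ whose pull-back to every chart $\Af^\ell$ is $\psi\big(\prod_k\exp(t_kf_{i_k}+dt_k\,\phi_{i_k})\big)$.

Comparison with \eqref{eq:chart} shows that $\psi$ is the composite of $\eta$ with the map $U(\fS)\to U(\fN^{\bullet,0})$. As $\psi$ and $\beta$ are arbitrary, this map is injective. This completes the proof of Theorem A.

\section{A vanishing theorem}\label{sec:van}

In this section no entry of $A$ equals $-1$. We fix a reduced word for $w$ and put $Z=Z_w$.

\subsection{Statement and combinatorial preliminaries}

\tpoint{The statement}\label{s:van}

\begin{nthm}
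If no entry of $A$ equals $-1$, then $H^r(Z_w^\circ,\mc F^p_w)=0$ for all $w$, all $p$ and all $r>0$.
\end{nthm}

By \eqref{eq:les} this gives $\mc H^{p,r}=0$ for $r>0$. Theorem B then follows from Theorem A.

\begin{nrem}
The hypothesis is necessary. If $a_{ij}=-1$ and $w=s_is_js_i$, then by \eqref{eq:Cw} the coefficient of $e^{-\alpha_i-\alpha_j}$ in $C_w$ is $v-v^2$. By Proposition \ref{s:char}(2), $\mc F_w^1$ is not acyclic.
\end{nrem}

\tpoint{Bricks and runs}\label{s:runs}
For a position $k$, let $J^+(k)$ be the set of positions $j>k$ with $a_{i_ki_j}<0$ which precede $k^+$; the last condition is empty if $k^+$ does not exist. Define $J^-(k)$ in the same way, looking to the left.

A \emph{brick} is a pair $(k,k')$ with $k'=k^+$. Its \emph{interior} is $J^+(k)=J^-(k')$, which is non-empty because the word is reduced. The \emph{degree} of $\sum d_lH_l$ on this brick is $d_k$. We will often use the following consequence of the definitions.
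\begin{equation}\label{eq:O}
\text{If $(k,k')$ has interior $\{j\}$, then $k\in J^-(j)$ and $k'\in J^+(j)$.}
\end{equation}
Such a brick is called \emph{tight} if $a_{i_ki_j}=-2$.

A \emph{run} is a maximal sequence of positions $k_0<\dots<k_N$, with $N\ge2$, such that $(k_{t-1},k_{t+1})$ is a tight brick with interior $\{k_t\}$ for $0<t<N$. Its letters alternate, and each tight brick belongs to exactly one run. We call $k_1,\dots,k_{N-1}$ the \emph{inner} positions, and we call the run \emph{long} if $N\ge3$.

\begin{nlem}
\begin{enumerate}[(1)]
\item An endpoint of a run is not an inner position of any run.
\item An inner position of a long run is not an inner position of another run.
\item After interchanging commuting letters, we may assume that the inner positions of each long run form an interval.
\end{enumerate}
\end{nlem}

\begin{proof}
(1) Suppose that $k_0$ is the interior of a tight brick. By \eqref{eq:O}, the right end of that brick lies in $J^+(k_0)=\{k_1\}$. Then the run can be extended, a contradiction. The case of $k_N$ is symmetric.

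(2) For an inner position $k_t$ of a long run, we have $J^+(k_t)=\{k_{t+1}\}$ or $J^-(k_t)=\{k_{t-1}\}$. By \eqref{eq:O}, only one brick has interior $\{k_t\}$.

(3) A position between $k_1$ and $k_{N-1}$ which is not in the run lies between the ends of two consecutive bricks of the run. So its letter commutes with both letters of the run. We may therefore move $k_2,\dots,k_{N-1}$ next to $k_1$. This does not disturb the intervals already formed for other runs.
\end{proof}

\subsection{A class of acyclic line bundles}\label{ss:line}

\tpoint{Removing a degree $-1$}\label{s:fire}

\begin{nlem}
Let $\mc L$ have degree $-1$ on a brick $(k,k')$ with interior $J$. If $\mc L-\sum_{j\in J'}D_j$ is acyclic for every non-empty $J'\subset J$, then $\mc L$ is acyclic.
\end{nlem}

\begin{proof}
The intersection $Z'=\bigcap_{j\in J}D_j$ is the variety of the word with $J$ deleted. In that word, $k$ can be moved next to $k'$ by interchanging commuting letters. Forgetting the flag between these two equal letters is a $\PP^1$-fibration of $Z'$ over $X$. On its fibres $H_k$ has degree $1$ and all other $H_l$ have degree $0$. So $\mc L$ has no cohomology at all on $Z'\cap Z^\circ$. The lemma now follows from the Koszul resolution of $\mc L|_{Z'}$.
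\end{proof}

\tpoint{States}\label{s:states}
A \emph{state} assigns to each position $k$ integers $c_k\ge1$ and $\sigma_k\in\{0,1\}$. Its line bundle is $\sum_k(\sigma_kM_k-c_kD_k)$. It is convenient to use the coordinates
\[
x_k=c_k+\sigma_k-1,\qquad y_k=c_k-\sigma_k ,
\]
which are non-negative and differ by $1$. By \eqref{eq:pic}, the degree on a brick $(k,k')$ with interior $J$ is
\begin{equation}\label{eq:deg}
\sum_{j\in J}|a_{i_ki_j}|\,c_j-x_k-y_{k'}-1\ \ge\ \sum_{j\in J}(x_j+y_j+1)-x_k-y_{k'}-1 .
\end{equation}
The inequality is where we use the hypothesis on $A$. Subtracting $D_j$ raises both $x_j$ and $y_j$ by $1$; we call this \emph{raising} $j$. The \emph{gaps} of a run $k_0,\dots,k_N$ are the numbers $\nu_t=y_{k_t}-x_{k_{t-1}}$ for $1\le t\le N$.

\begin{de}
A state is \emph{admissible} if it satisfies the following three conditions.
\begin{enumerate}
\item[\textbf{A1.}] For each $k$, either $x_k\le1$, or $x_k\le y_j$ for some $j\in J^+(k)$, or $x_k=y_j+1$ for some $j\in J^+(k)$ with $J^-(j)=\{k\}$.
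\item[\textbf{A2.}] For each $k$, either $y_k\le1$, or $y_k\le x_j$ for some $j\in J^-(k)$, or $y_k=x_j+1$ for some $j\in J^-(k)$ with $J^+(j)=\{k\}$.
\item[\textbf{A3.}] No run has gaps $\nu_t=-1$ and $\nu_{t'}=1$ with $t<t'$.
\end{enumerate}
\end{de}

Reversing the word and exchanging $x$ with $y$ interchanges \textbf{A1} and \textbf{A2}, and it preserves \textbf{A3} and \eqref{eq:deg}. This is the symmetry referred to below.

\tpoint{Bricks of negative degree}\label{s:neg}

\begin{nlem}
In an admissible state, every brick $(k,k')$ has degree at least $-1$. If the degree is $-1$, then its interior $J$ satisfies one of the following.
\begin{enumerate}[(a)]
\item $J=\{j\}$, the brick is tight, and $\nu'=\nu+1\ge0$, where $\nu=y_j-x_k$ and $\nu'=y_{k'}-x_j$.
\item $J=\{j\}$, the brick is not tight, and $(\nu,\nu')=(-1,1)$.
\item $J=\{u,z\}$ with $(x_u,y_u)=(0,1)$ and $(x_z,y_z)=(1,0)$. Moreover $x_k=y_{k'}=2$, $J^-(u)=\{k\}$ and $J^+(z)=\{k'\}$.
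\end{enumerate}
\end{nlem}

\begin{proof}
Suppose that $J=\{j\}$. The degree is $\nu-\nu'+(|a_{i_ki_j}|-2)c_j$. We have $\nu\ge-1$ by \textbf{A1} and $\nu'\le1$ by \textbf{A2}. For a tight brick, \textbf{A3} excludes $(\nu,\nu')=(-1,1)$. This gives the bound, and cases (a) and (b).

Suppose that $|J|\ge2$. By \textbf{A1} and \textbf{A2} there are $u,z\in J$ with $x_k\le y_u+1$ and $y_{k'}\le x_z+1$. Each term of the sum on the right of \eqref{eq:deg} is at least $2$. If $u=z$, the degree is therefore at least $2(|J|-2)\ge0$. If $u\ne z$, it is at least $x_u+y_z-1+2(|J|-2)\ge-1$. Equality forces $J=\{u,z\}$ and the values listed in (c). Then only the third alternative in \textbf{A1} can hold at $k$, and it holds with $j=u$. So $J^-(u)=\{k\}$, and symmetrically $J^+(z)=\{k'\}$.
\end{proof}

\tpoint{Acyclicity}\label{s:adm}

\begin{nprop}
The line bundle of an admissible state is acyclic.
\end{nprop}

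\begin{proof}
Condition \textbf{A1} bounds $x_k$ in terms of later positions, so there are finitely many admissible states. We use descending induction on $\sum c_k$. If no brick has negative degree, Lemma \ref{s:nef} applies. Otherwise choose a brick $(k,k')$ of degree $-1$. By Lemma \ref{s:fire}, it suffices to show that the state remains admissible after raising any subset of its interior. We use the cases of Lemma \ref{s:neg}.

\emph{Conditions \textbf{A1} and \textbf{A2}.} Condition \textbf{A1} clearly persists at a position which is not raised. In cases (a) and (b) we had $\nu'\ge0$, so after raising $j$ we have $x_j\le y_{k'}+1$. Also $k'\in J^+(j)$ by \eqref{eq:O}, and $J^-(k')=\{j\}$. So \textbf{A1} holds at $j$. In case (c), raising $u$ gives $x_u=1$, and raising $z$ gives $x_z=2=y_{k'}$ with $k'\in J^+(z)$. So \textbf{A1} holds in all cases, and \textbf{A2} follows by symmetry.

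\emph{Condition \textbf{A3}.} Suppose that after raising, some run has $\nu_t=-1$ and $\nu_{t'}=1$ with $t<t'$. Before raising we had $\nu_t\ge-1$ and $\nu_{t'}\le1$, and not both were equalities. By symmetry we may assume that $\nu_t$ has decreased. Then $j=k_{t-1}$ was raised, and $J^+(j)=\{k_t\}$.

In cases (a) and (b), \eqref{eq:O} gives $k_t=k'$. In case (b) the new value of $\nu_t$ is then $0$, a contradiction. In case (a) the brick $(k,k')$ belongs to the run. Raising $j$ replaces two adjacent gaps $(\nu,\nu+1)$ by $(\nu+1,\nu)$ and changes no other gap, which cannot create a violation of \textbf{A3}.

In case (c) the new value of $x_j$ is at most $2=y_{k'}$. Since $\nu_t=-1$, we get $k_t\ne k'$, that is, $k'\notin J^+(j)$. Hence $j=u$ and $u^+<k'$, so that $k_{t+1}=u^+=z$. If the run continued past $z$, then \eqref{eq:O} would give $k_{t+2}\in J^+(z)=\{k'\}$. This would force $k_t=k$, which is impossible as $k<u<k_t$. So $t'=t+1$. But after raising,
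\[
\nu_t-\nu_{t+1}=x_{k_t}+y_{k_t}-x_u-y_z\ge1-1-1=-1,
\]
which is again a contradiction.
\end{proof}

\begin{nrem}
The bundle $\bigoplus_p\mc F_w^p$ is filtered by the line bundles of the states with all $c_k=1$. If there are no long runs, these states are admissible, because $x_k+y_k=1$. So Theorem \ref{s:van} is already proved unless $a_{ij}=a_{ji}=-2$ for some pair $i,j$. This covers the hyperbolic matrices of rank two without entries $-1$. A long run can violate \textbf{A3}, and we treat it with the next lemma.
\end{nrem}

\subsection{Long runs}

\tpoint{A comparison lemma}\label{s:clean}
We write $\bigwedge\mc E$ for the full exterior algebra of a bundle $\mc E$.

\begin{nlem}
Suppose that the letters at the consecutive positions $s,\dots,t$, with $t\ge s+2$, alternate between $i$ and $j$, where $a_{ij}=a_{ji}=-2$. Let $K=\{s+1,\dots,t-1\}$. Let $\mc V$ be the tensor product of
\begin{itemize}
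\item a line bundle $\sum d_kH_k$ with $d_s=-1$ and $d_k=0$ for $s<k\le t-2$, and
\item bundles $\bigwedge\mc E_{K'}$, for some intervals $K'$ disjoint from $\{s,\dots,t\}$.
\end{itemize}
Then $\bigwedge\mc E_K\otimes\mc V(-D_K)$ and $\bigwedge\mc E_K\otimes\mc V$ have the same cohomology on $Z^\circ$.
\end{nlem}

\begin{proof}
\emph{Reduction to rank two.} Let $\varphi$ be the map which forgets $F_s,\dots,F_{t-1}$. Since $H_{t-1}=F_t^*L(\omega_{i_{t-1}})$, the bundle $\mc V(H_s)$ is a pull-back under $\varphi$. So it suffices to show that
\begin{equation}\label{eq:clean}
R\varphi_*\big(\textstyle\bigwedge\mc E_K(-H_s)|_{D_K}\big)=0 .
\end{equation}
Locally on its target, $\varphi$ and this sheaf arise by smooth base change from the case of the word $(i_s,\dots,i_t)$. We may thus assume that $s=1$, $t=\ell$ and $i_1=i$.

Let $Z'$ be the variety of the word $(i_2,\dots,i_{\ell-1})$, with boundary divisor $D'$, and put $P=P_{i_\ell}$. The map $Z\to X$ is the base change of $Z_{\ell-1}=G_i\times^{B_i}Z'\to G/P$, and our sheaf comes from $Z_{\ell-1}$. So \eqref{eq:clean} follows if the sheaf has no cohomology on $Z_{\ell-1}$ after twisting by any line bundle $L$ from $G/P$.

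Project $Z_{\ell-1}$ to $G_i/B_i=\PP^1$, where $-H_1=\mc O(-1)$. It is then enough to show that the $B_i$-modules
\[
V^{p,r}=H^r\big(Z',\Omega^p_{Z'}(\log D')|_{D'}\otimes L\big)
\]
define trivial vector bundles on $\PP^1$. Restrictions of $G_i$-modules have this property, and the property is preserved by kernels, cokernels and extensions.

\emph{The modules $V^{p,r}$.} The image of $Z'$ in $G/P$ is a Schubert variety $S$. Let $\jmath$ be the inclusion of its open cell, and let $\imath:S'\to S$ be the complement. The map $Z'\to S$ is an isomorphism over the cell, and the preimage of $S'$ is $D'$. Because the letters alternate, $S'$ is the single Schubert variety of the word $(i_3,\dots,i_{\ell-1})$. It has codimension one in $S$, and it is $G_i$-stable because $i_3=i$. Both $S$ and $S'$ are rationally smooth, since the nonzero Kazhdan-Lusztig polynomials of a dihedral group equal $1$ (see \cite[Ch.~XII]{Kum}).

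In the derived category of mixed Hodge modules \cite{Sa1}, we therefore have $\imath^!\Q_S=\Q_{S'}(-1)[-2]$. The adjunction triangle becomes
\begin{equation}\label{eq:tri}
\Q_{S'}\to\imath^*\jmath_*\Q\to\Q_{S'}(-1)[-1]\xrightarrow{+1}.
\end{equation}
Apply the exact functor $\mathrm{gr}^F_{-p}\mathrm{DR}[p]$. We use the following properties of it \cite{Sa1,Sa2}. It commutes with proper direct images. It sends $\Q_Y$ to $\DB^p_Y$. On $Z'$, it sends the map from the $!$-extension to the $*$-extension of $\Q_{Z'\setminus D'}$ to the inclusion $\Omega^p(\log D')(-D')\subset\Omega^p(\log D')$.

The middle term of \eqref{eq:tri} thus goes to the derived direct image of $\Omega^p_{Z'}(\log D')|_{D'}$, and we obtain an exact sequence
\[
\cdots\to\mathbb H^r(S',\DB^p_{S'}\otimes L)\to V^{p,r}\to\mathbb H^r(S',\DB^{p-1}_{S'}\otimes L)\to\cdots .
\]
The construction is natural for automorphisms of $(Z',D')\to(S,S')$, so this is a sequence of $B_i$-modules. Its outer terms are $G_i$-modules, since $G_i$ acts on $S'$ and on $L$. Hence $V^{p,r}$ has the required property.
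\end{proof}

\tpoint{Proof of Theorem \ref{s:van}}
By Lemma \ref{s:runs}, we may assume that the inner positions of the long runs form disjoint intervals, which we call blocks. By \eqref{eq:cut}, the bundle $\bigoplus_p\mc F^p_w$ is filtered by bundles of the form
\begin{equation}\label{eq:piece}
\mc L\otimes\bigotimes_{\text{blocks }K}\textstyle\bigwedge\mc E_K .
\end{equation}
Here $\mc L$ is the line bundle of a state with all $c_k=1$ and with $\sigma_k=0$ on the blocks. We shrink the blocks, one run at a time, until only line bundles remain.

Suppose that what is left of the block of a run is $K=\{k_{s+1},\dots,k_{t-1}\}$. We maintain the following condition: $c_k$ has a constant value $c$ on $K$, and both $x_{k_s}$ and $y_{k_t}$ lie in $\{c-1,c\}$. At the start this holds with $c=1$, by Lemma \ref{s:runs}(1). While $K$ is non-empty, we perform the first step in the following list that applies.

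\begin{enumerate}[(1)]
\item If $x_{k_s}=c-1$, split $k_{s+1}$ off from $K$ using \eqref{eq:cut}. This filters \eqref{eq:piece} by two bundles, one for each value of $\sigma_{k_{s+1}}$. In both of them $\nu_{s+1}\in\{0,1\}$.
\item If $y_{k_t}=c-1$, split off $k_{t-1}$ in the same way. In both bundles $\nu_t\in\{0,-1\}$.
\item Otherwise $x_{k_s}=y_{k_t}=c$. By \eqref{eq:deg}, $\mc L$ has degree $-1$ on $(k_s,k_{s+2})$ and degree $0$ on the other bricks of the run between $k_s$ and $k_t$. By interchanging commuting letters we can move $k_s$ and $k_t$ next to $K$, without breaking any block. Lemma \ref{s:clean} then allows us to replace $c$ by $c+1$ on $K$ without changing the cohomology. After this, step (1) applies.
\end{enumerate}

Each step preserves our condition, and the process ends when $K$ is empty. The last gap $y_{k_t}-x_{k_s}$ then lies in $\{-1,0,1\}$. It remains to check that the states obtained after treating all the long runs are admissible.

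In a long run, the gaps consist of some terms in $\{0,1\}$, then one term in $\{-1,0,1\}$, then some terms in $\{0,-1\}$. So \textbf{A3} holds for this run. All its gaps have absolute value at most $1$, so by \eqref{eq:O} conditions \textbf{A1} and \textbf{A2} hold at its inner positions. Every other position has $c_k=1$, so \textbf{A1} and \textbf{A2} hold there too. In particular the endpoints of a run with $N=2$ have $c_k=1$, by Lemma \ref{s:runs}(1). For such a run,
\[
\nu_1-\nu_2=x_{k_1}+y_{k_1}-x_{k_0}-y_{k_2}\ge-1,
\]
which gives \textbf{A3}. The theorem now follows from Proposition \ref{s:adm}. \qed

\section{Applications to Whittaker functions}

\subsection{The signs of the exponents}

\tpoint{Odd derivations}\label{s:theta}
For $h\in\mf h$, define odd derivations $\theta_h$ and $\partial$ of $\fS$ by
\[
\theta_hf_i=\alpha_i(h)\phi_i,\qquad\theta_h\phi_i=0,\qquad\partial f_i=0,\qquad\partial\phi_i=f_i .
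\]
They are well defined by Lemma \ref{s:ideal}, since on $\mf F^-$ they lift the derivations $-\ad(\epsilon h)$ and $\partial/\partial\epsilon$ of $\mf g[\epsilon]$ and so preserve each $\fR(\gamma)$. They square to zero, the $\theta_h$ anticommute, and $\partial\theta_h+\theta_h\partial=\beta(h)$ on $\fS_\beta$. Call $h$ \emph{regular} if no real root vanishes on it.

\begin{nlem}
Suppose that no entry of $A$ equals $-1$. If $h$ is regular, then the complex $(\fS,\theta_h)$ is exact.
\end{nlem}

\begin{proof}
Let $w\ne1$. The element $h$ defines a vector field on $Z_w^\circ$ which is tangent to $D$. Since $h$ is regular, its zeros are the $T$-fixed points. Each of these lies on some $D_k$, and there the residue of the field is $\pm\beta_k(h)\ne0$, in the notation of \S\ref{s:hecke}. So the field vanishes nowhere as a section of the logarithmic tangent bundle. Contraction with it therefore makes $\mc F_w^\bullet$ an exact complex on $Z^\circ_w$. By Theorem \ref{s:van}, the complex $H^0(Z_w^\circ,\mc F_w^\bullet)$ is exact as well.

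By \eqref{eq:chart}, the transpose of $\theta_h$ acts on $\mc H$ by this contraction, up to sign. By \eqref{eq:les}, for $\beta\ne0$ the complex $\mc H_\beta$ has a finite filtration by the complexes $H^0(Z_w^\circ,\mc F_w^\bullet)_\beta$ with $w\ne1$. So $U(\fS)_\beta$ is exact. Finally, $\fS_\beta$ is a direct summand of this complex, because the symmetrization map $\operatorname{Sym}\fS\to U(\fS)$ is an isomorphism which commutes with derivations.
\end{proof}

\tpoint{The coefficients of $\chi_\beta$}\label{s:signs}
Let $\beta$ be a positive imaginary root. There are countably many real roots and none is proportional to $\beta$. So we may choose a regular $h$ with $\beta(h)=0$. Choose also $h'\in\mf h$ with $\beta(h')=1$.

\begin{nthm}
If no entry of $A$ equals $-1$, then
\[
\chi_\beta(v)=\sum_p(-v)^p\dim\big(\fS_\beta\big/(\theta_h\fS_\beta+\theta_{h'}\fS_\beta)\big)^p .
\]
\end{nthm}

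\begin{proof}
Let $\mf k$ be the kernel of $\partial$ on $\fS_\beta$. Since $\partial\theta_{h'}+\theta_{h'}\partial=1$, the map $\theta_{h'}$ is injective on $\mf k$, and $\fS_\beta=\mf k\oplus\theta_{h'}\mf k$. The operator $\theta_h$ anticommutes with $\partial$ and with $\theta_{h'}$, so it preserves both summands. By Lemma \ref{s:theta} it is exact on $\mf k$. Theorem B now gives
\[
m_\beta(v)=\sum_p(-v)^p\dim\fS^p_\beta=(1-v)^2\sum_p(-v)^p\dim(\mf k/\theta_h\mf k)^p ,
\]
and $\mf k/\theta_h\mf k$ is the quotient in the statement.
\end{proof}

\begin{nrem}
Under the same hypothesis we obtain bounds of the kind asked for in \cite{MPW}. Let $\beta=\sum n_i\alpha_i$ have height $N$. Since $U(\fS)$ is a quotient of the tensor algebra on the generators, we have $\deg\chi_\beta\le N-2$, and the coefficient of $v^p$ in $\chi_\beta$ is at most $\binom Np\,N!/\prod n_i!$ in absolute value.
\end{nrem}

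\tpoint{Proof of Theorem C}
The first assertion follows from Theorem \ref{s:signs}. It remains to treat rank two with $a_{21}=-1$ and $a_{12}=-a\le-4$.

The root $\beta=2\alpha_1+\alpha_2$ satisfies $\beta(h_1)=4-a\le0$ and $\beta(h_2)=0$, so it is imaginary. The positive roots below it are $\alpha_1$, $\alpha_2$ and $\alpha_1+\alpha_2$, and all three are real. By \cite[\S3.3]{MPW}, the coefficient of $(\mf m\Delta)^{-1}$ at an imaginary root is zero. In view of \eqref{eq:prod}, $m_\beta(v)$ is therefore the coefficient of $x^2y$ in
\[
\frac{(1-x)(1-y)(1-xy)}{(1-vx)(1-vy)(1-vxy)} .
\]
This coefficient is $v(1-v)^2+(1-v)^2$. So $\chi_\beta=1+v$, which is not alternating. \qed

In this example $m(\beta,2)=-1$, so Theorem A shows that $\fN\ne\fS$.

\subsection{The Casselman-Shalika formula}

\tpoint{The formula}\label{s:CS}
We return to the setting of the introduction. Let $\widetilde{\mathsf A}$ be the metaplectic Cartan matrix of the cover, as defined in \cite[\S2.2.3]{PP}. The simple metaplectic coroots $\alpha_i=\widetilde a_i^\vee$ are the simple roots for its transpose $A$. Form $\fN$ and $\fS$ for this matrix.

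\begin{nthm}
For every dominant coweight $\lv$,
\[
\mc W(\pi^{\lv})=q^{-\langle\lv,\rho\rangle}\prod_{\beta,p}\big(1-q^{-p}e^{-\beta}\big)^{-m(\beta,p)}\sum_{w\in W}(-1)^{\ell(w)}\Big(\prod_{a\in R(w)}e^{-\widetilde a^\vee}\Big)\,w\star e^{\lv},
\]
where $\star$ is taken in the $p$-adic specialization of \cite{PP}, and
\[
(-1)^p\,m(\beta,p)=\dim\fS^p_\beta+\sum_{r\ge1}(-1)^r\dim\fN^{p,r}_\beta .
\]
If no entry of $\widetilde{\mathsf A}$ equals $-1$, then all the terms with $r\ge1$ vanish, and the exponents are determined by the relations \textbf{S1}--\textbf{S3}.
\end{nthm}

\begin{proof}
Formula \eqref{eq:CS} is \cite[Theorem 6.3.2]{PP}. Substitute \eqref{eq:prod} into it. Each $m_\beta$ is a polynomial, so we may set $v=q^{-1}$ in the product. The exponents are given by Theorems A and B.
\end{proof}

\end{document}
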